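\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[bookmarksdepth=2]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\iso}{\cong}
\newcommand{\St}{\mathrm{St}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hQ}{\widehat{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\df}{def}

\begin{document}

\title[Non-rigidity of tilting modules]{Twisted tensor products and non-rigidity of almost all tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
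\subjclass[2020]{20G05 (Primary); 16D70, 20G43 (Secondary)}

\begin{abstract}
Let $G$ be a simple algebraic group of rank at least $2$ in characteristic $p>0$. We prove that for every $p$, the highest weights of the rigid indecomposable tilting modules have density zero. One fixed string of $p$-adic digits, occurring anywhere in the highest weight, forces the radical and socle series to differ. For large $p$ we also find where rigidity is lost: the proportion of rigid tilting modules in the lowest $p^r$-alcove tends to $1$ if $r/p \to 0$ and to $0$ if $r/p \to \infty$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $K$ of characteristic $p>0$, and let $T(\lambda)$ be the indecomposable tilting module of highest weight $\lambda$. A module is rigid if its radical and socle series coincide. This paper determines how often $T(\lambda)$ is rigid. Our main result is that \emph{if $G$ has rank at least $2$, then in every characteristic $T(\lambda)$ is non-rigid for almost all $\lambda$} (Theorem \ref{thm:main} and Corollary \ref{cor:density}). In fact the distance between the two series tends to infinity along a set of weights of density one. For $SL_2$, by contrast, every $T(\lambda)$ is rigid. For large $p$ we show that rigidity is typical for weights of size $p^r$ when $r/p$ is small and exceptional when $r/p$ is large (Corollary \ref{cor:threshold}).

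Earlier work concerns small highest weights, where most of the known tilting modules are rigid. This is what Doty and Henke \cite{doty-henke} found for $SL_2$, and what Bowman, Doty and Martin \cite{bdm} found for $SL_3$, with an exception for $p=3$ analysed in Ringel's appendix to \cite{bdm}. Assuming Lusztig's character formula, Andersen and Kaneda \cite{ak11} proved rigidity for regular weights which lie above the Steinberg weight and inside the Jantzen region. They also gave non-rigid examples in type $B_2$, and for $SL_3$ just outside that region. Hazi \cite{hazi} set out to describe when tilting modules for a quasi-hereditary algebra are rigid. He obtained a criterion in terms of stretched subquotients and applied it to the restricted tilting modules for $SL_4$. Our results show that for large weights it is the non-rigid examples which are representative.

The proof of the main theorem needs no knowledge of the characters of simple or tilting modules, and does not assume Donkin's tilting module conjecture, which can fail for small $p$ \cite{bnps}. It has three steps. In Section \ref{s:twisted} we show that if a twisted tensor product is rigid, then each factor of a certain kind adds only a bounded amount to its Loewy length. In Section \ref{s:growth} we show that in rank at least $2$ a Steinberg factor can double a Loewy length. In Section \ref{s:main} we construct a string of digits to which both statements apply, so that repeating it rules out rigidity. Section \ref{s:rigid} contains the positive results and the threshold. Its product formula develops the method of \cite[\S 4]{ak11}.

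We do not obtain a complete list of the rigid tilting modules. Even for large $p$, there are weights with digits close to a wall to which neither of our criteria applies.

\section{Tilting modules and Frobenius kernels}

\subsection{Notation}

Our reference for algebraic groups is \cite{jantzen}. All modules are finite-dimensional. Let $n$ be the rank of $G$, $h$ the Coxeter number, $W$ the Weyl group, $w_0$ its longest element and $\rho$ the sum of the fundamental weights. We write $X \supset X^+ \supset X_s$ for the sets of weights, dominant weights and $p^s$-restricted weights. The coordinates of a weight are its pairings with the simple coroots. Let $L(\lambda)$ be the simple module and $\chi(\lambda)$ the Weyl character of highest weight $\lambda$. Let $G_s$ be the $s$th Frobenius kernel, $M^{[s]}$ the $s$th Frobenius twist of $M$, and $\St_s=L((p^s-1)\rho)$.

For $\nu \in X$ put $|\nu|=\max_\alpha |\langle \nu,\alpha^\vee\rangle|$, the maximum being over all roots. On $X^+$ this is the pairing with the highest coroot, so there it is additive and increasing for the dominance order. We have $|\rho|=h-1$, and $|\mu| \leq (p^s-1)(h-1)$ for $\mu \in X_s$. For a $G$-module $V$, let $|V|$ be the maximum of $|\nu|$ over the weights of $V$.

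We write $\rad^i M$ and $\soc^i M$ for the terms of the radical and socle series, $\rad_i M=\rad^i M/\rad^{i+1}M$, and $\ell(M)$ for the Loewy length. A subscript $G_s$ means that these are taken over $G_s$. The following facts will be used throughout.

\begin{enumerate}[label=(F\arabic*)]
\item\label{f:st} The $G_s$-radical and $G_s$-socle series of a $G$-module consist of $G$-submodules. A $G$-module is semisimple over $G_s$ if and only if it has the form $\bigoplus_{\mu \in X_s} L(\mu) \otimes V_\mu^{[s]}$. For $\mu \in X_s$, the submodules of $L(\mu) \otimes M^{[s]}$ are the $L(\mu) \otimes M'^{[s]}$ with $M' \leq M$. In particular $L(\mu+p^s\nu) \iso L(\mu) \otimes L(\nu)^{[s]}$. See \cite[I.6, II.3]{jantzen}.

\item\label{f:q} The baby Verma module $\hZ_s((p^s-1)\rho+\xi)$ for $G_sT$ has character $e^\xi \ch \St_s$, and $\hZ_s(\lambda)$ has simple head $\hL_s(\lambda)$. For $\kappa \in X_s$, the projective cover $\hQ_s(\kappa)$ of $\hL_s(\kappa)$ has highest weight $2(p^s-1)\rho+w_0\kappa$. Over $G_s$ it is the projective cover and injective hull of $L(\kappa)$. It has a filtration in which $\hZ_s(\lambda)$ occurs $[\hZ_s(\lambda):\hL_s(\kappa)]$ times. See \cite[II.9, II.11]{jantzen}. The distribution algebra of $G_s$ is symmetric \cite{humphreys}.

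\item\label{f:donkin} If $\sigma \in X_s$ and $T((p^s-1)\rho+\sigma)$ is indecomposable over $G_s$, then
\begin{equation*}
T((p^s-1)\rho+\sigma+p^s\mu) \iso T((p^s-1)\rho+\sigma) \otimes T(\mu)^{[s]}
\end{equation*}
for all $\mu \in X^+$. The hypothesis always holds when $p \geq 2h-2$. See \cite[2.1]{donkin} and \cite[II.E.9]{jantzen}.
\end{enumerate}

\begin{defn}
A $G$-module has type $(s,\kappa)$, where $\kappa \in X_s$, if its $G_s$-head and its $G_s$-socle are both isomorphic to $L(\kappa)$.
\end{defn}

\subsection{Lifting projective modules}

Near the Steinberg weight the hypothesis of \ref{f:donkin} holds for all $p$. The argument is a familiar comparison of weights; see \cite[\S 4]{sobaje} for related statements.

\begin{lem}
\label{lem:lift}
Let $\sigma \in X^+$ with $2|\sigma|<p^s$, let $V$ be $L(\sigma)$ or $T(\sigma)$, and let $U$ be an indecomposable summand of $\St_s \otimes V$ containing the highest weight. Put $\kappa=(p^s-1)\rho+w_0\sigma$.
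\begin{enumerate}[label=(\roman*)]
\item We have $\End_{G_s}U=\End_G U$, and $U \iso \hQ_s(\kappa)$ over $G_sT$. In particular $U$ has type $(s,\kappa)$.

\item The numbers $m_\xi=[\hZ_s((p^s-1)\rho+\xi):\hL_s(\kappa)]$ are constant on $W$-orbits. The module $U$ has $L((p^s-1)\rho+\xi)$ as a composition factor whenever $m_\xi \neq 0$.

\item If $L(\mu) \otimes L(\nu)^{[s]}$ is a composition factor of $U$ with $\mu \in X_s$, then $|\nu| \leq h-1$.
\end{enumerate}
When $V=T(\sigma)$ we have $U \iso T((p^s-1)\rho+\sigma)$.
\end{lem}

\begin{proof}
Write $\End_{G_s}(\St_s \otimes V)=\Hom_{G_s}(\St_s,\St_s \otimes V \otimes V^*)$ as $H^{[s]}$. Then $\St_s \otimes H^{[s]}$ embeds in $\St_s \otimes V \otimes V^*$, so $p^s|H| \leq 2|\sigma|<p^s$. Hence $0$ is the only weight of $H$, and $G$ acts trivially on $H$. So $\End_{G_s}U=\End_G U$, and $U$ is indecomposable over $G_s$. It is projective over $G_sT$ because $\St_s$ is, and its highest weight identifies it as $\hQ_s(\kappa)$.

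By \ref{f:q}, $\ch U=\ch \St_s \cdot \sum_\xi m_\xi e^\xi$, so the $m_\xi$ are $W$-invariant. If $m_\xi \neq 0$ then all conjugates of $\xi$ are at most $\sigma$. Thus $|\xi| \leq |\sigma|$ and $(p^s-1)\rho+\xi$ is dominant. Brauer's formula gives $\ch U=\sum_\xi m_\xi\, \chi((p^s-1)\rho+\xi)$, which proves (ii). For (iii) we have $p^s|\nu| \leq (p^s-1)(h-1)+|\sigma|<p^sh$. The last claim holds because $\St_s \otimes T(\sigma)$ is tilting.
\end{proof}

\section{Twisted tensor products}
\label{s:twisted}

\subsection{Loewy lengths}

\begin{lem}
\label{lem:type}
Suppose $U$ has type $(s,\kappa)$, and let $M$ be a non-zero $G$-module.
\begin{enumerate}[label=(\roman*)]
\item Every simple submodule (resp.\ quotient) of $U \otimes M^{[s]}$ is $L(\kappa) \otimes S^{[s]}$ for some simple submodule (resp.\ quotient) $S$ of $M$. If $M$ has type $(t,\kappa')$ then $U \otimes M^{[s]}$ has type $(s+t,\kappa+p^s\kappa')$.

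\item We have $\rad^i_{G_s}U \otimes (\rad^j M)^{[s]} \leq \rad^{i+j}(U \otimes M^{[s]})$ for all $i,j \geq 0$.

\item For some simple submodule $S$ of $M$,
\begin{equation*}
\ell(U \otimes M^{[s]}) \geq \ell(U \otimes S^{[s]})+\ell(M)-1.
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
The $G_s$-head and $G_s$-socle of $U \otimes M^{[s]}$ are both $L(\kappa) \otimes M^{[s]}$. So (i) follows from \ref{f:st} and its analogue for $G_{s+t}$. For the same reason, every map from $U \otimes M^{[s]}$ to a simple module kills $U \otimes (\rad M)^{[s]}$. By induction
\begin{equation*}
U \otimes (\rad^j M)^{[s]} \leq \rad^j(U \otimes M^{[s]}).
\end{equation*}
The $G_s$-radical of any $G$-module lies in its radical, so applying $\rad^i_{G_s}$ on the left and $\rad^i$ on the right gives (ii). For (iii), take $j=\ell(M)-1$ and $S \leq \rad^j M$.
\end{proof}

\begin{lem}
\label{lem:restricted}
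Let $E$ be a non-zero $G$-module whose composition factors have $p^t$-restricted highest weights. For any non-zero $G$-module $M$ we have
\begin{equation*}
\ell(E \otimes M^{[t]}) \leq \ell(E)+\ell(M)-1,
\end{equation*}
with equality when $M$ is simple.
\end{lem}

\begin{proof}
The tensor product of the two radical filtrations has layers
\begin{equation*}
\bigoplus_{i+j=m}\rad_i E \otimes (\rad_j M)^{[t]},
\end{equation*}
and these are semisimple by \ref{f:st}. This gives the inequality. If a subquotient of $E$ is semisimple over $G_t$, then the modules $V_\mu$ of \ref{f:st} have only the weight $0$, so the subquotient is semisimple over $G$. Hence $\ell(E)=\ell_{G_t}(E)=\ell_{G_t}(E \otimes M^{[t]}) \leq \ell(E \otimes M^{[t]})$.
\end{proof}

\subsection{The defect}

For any module $M$ we have $\rad^i M \leq \soc^{\ell(M)-i}M$. We measure how far this is from an equality, with the convention that $\soc^i M=0$ for $i \leq 0$.

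\begin{defn}
The defect $\df M$ is the least $d \geq 0$ such that $\soc^{\ell(M)-i-d}M \leq \rad^i M$ for all $i \geq 0$.
\end{defn}

Thus $M$ is rigid if and only if $\df M=0$. A submodule $M'$ lies in $\soc^{\ell(M')}M$, so
\begin{equation}
\label{eq:defect}
M' \not\leq \rad^{c+1}M \quad\Longrightarrow\quad \df M \geq \ell(M)-\ell(M')-c.
\end{equation}

The right-hand side of the next inequality does not involve $U$. This is what will allow a few digits of a weight to obstruct rigidity whatever the lower digits are.

\begin{prop}
\label{prop:key}
Suppose $U$ has type $(s,\kappa')$ and $V$ has type $(t,\kappa)$. Assume that the composition factors of $E=U \otimes L(\kappa)^{[s]}$ have $p^{s+t}$-restricted highest weights. Let $M$ be a $G$-module with a simple quotient $S$, and put $c=\ell(V \otimes S^{[t]})-1$. Then
\begin{equation*}
\df\bigl(U \otimes (V \otimes M^{[t]})^{[s]}\bigr) \geq \ell(V \otimes M^{[t]})-\ell(M)-c.
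\end{equation*}
\end{prop}

\begin{proof}
Write $Y=U \otimes (V \otimes M^{[t]})^{[s]}$. Each simple submodule of $V \otimes M^{[t]}$ has the form $L(\kappa) \otimes S'^{[t]}$ with $S'$ simple, and $E \otimes S'^{[s+t]}$ has Loewy length $\ell(E)$ by Lemma \ref{lem:restricted}. So Lemma \ref{lem:type}(iii) gives
\begin{equation*}
\ell(Y) \geq \ell(E)+\ell(V \otimes M^{[t]})-1.
\end{equation*}
The $G_t$-socle of $V$ gives a submodule $Y'=E \otimes M^{[s+t]}$ of $Y$, and by Lemma \ref{lem:restricted}
\begin{equation*}
\ell(Y') \leq \ell(E)+\ell(M)-1.
\end{equation*}
Now $Y'$ has non-zero image in the quotient $L(\kappa') \otimes (V \otimes S^{[t]})^{[s]}$ of $Y$, and this quotient has Loewy length $c+1$. Hence $Y' \not\leq \rad^{c+1}Y$. When we apply \eqref{eq:defect}, the terms $\ell(E)$ cancel.
\end{proof}

\section{Growth of Loewy lengths}
\label{s:growth}

In this section and the next we assume that $n \geq 2$. We fix a power $q=p^k>4(h-1)$ and write $\St=\St_k$. Let
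\begin{equation*}
\Sigma=\{\nu \in X^+ \mid 0<|\nu| \leq h-1\},
\end{equation*}
and for a simple $G$-module $S$ define
\begin{equation*}
t(S)=\min_{\nu \in \Sigma}\ell(L(\nu) \otimes S) \geq 1.
\end{equation*}

\begin{prop}
\label{prop:double}
For every simple $G$-module $S$ we have $t(\St \otimes S^{[k]}) \geq 2t(S)$.
\end{prop}

\begin{proof}
Fix $\nu \in \Sigma$. Let $U$ be the summand of $\St \otimes L(\nu)$ given by Lemma \ref{lem:lift}, with $\kappa$ and $m_\xi$ as in that lemma. Put $t=t(S)$ and $Y=U \otimes S^{[k]}$. It suffices to show that $\rad^{2t}Y \neq 0$.

Let $C=\End_G U=\End_{G_k}U$. This is a symmetric algebra, being the endomorphism algebra of a projective module over a symmetric algebra. Let $U'$ be the smallest submodule of $U$ such that all composition factors of $U/U'$ have $q$-restricted highest weights, and let
\begin{equation*}
J=\{\varphi \in C \mid \varphi(U) \leq U'\}=\Hom_{G_kT}(U,U').
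\end{equation*}

First we show that $J^2 \neq 0$. By \ref{f:q},
\begin{equation*}
\dim C=[U:\hL_k(\kappa)]=\sum_\xi m_\xi^2, \qquad \dim C/J=[U/U':\hL_k(\kappa)].
\end{equation*}
A baby Verma filtration of $U$ induces a filtration of $U/U'$ whose sections are quotients of the modules $\hZ_k((q-1)\rho+\xi)$. Such a section has head $\hL_k((q-1)\rho+\xi)$ if it is non-zero. It therefore vanishes unless $(q-1)\rho+\xi \in X_k$, which forces $-\xi$ to be dominant. Hence
\begin{equation*}
\dim C/J \leq \sum_{-\xi \in X^+}m_\xi^2.
\end{equation*}
We have $m_0=0$, since $\hZ_k((q-1)\rho)=\St$ and $\kappa \neq (q-1)\rho$. Each non-zero $W$-orbit spans $X \otimes \mathbb{R}$ and has sum zero, so it has at least $n+1 \geq 3$ elements. Exactly one of them is antidominant. Thus $\dim J \geq \frac23\dim C$. If $J^2$ were zero, $J$ would be totally isotropic for a non-degenerate form on $C$, which is impossible.

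Next let
\begin{equation*}
I=\{\varphi \in C \mid \varphi(U) \otimes S^{[k]} \leq \rad^t Y\},
\end{equation*}
a right ideal of $C$. We claim that $J \subseteq I$. As $G$ acts trivially on $C$ and $S$ is simple, every $G$-submodule of $\Hom_{G_k}(U,Y)=C \otimes S^{[k]}$ is a subspace of $C$ tensored with $S^{[k]}$. Therefore
\begin{equation*}
\Hom_{G_k}(U,\rad^t Y)=I \otimes S^{[k]}.
\end{equation*}
Suppose that $\varphi \in J \setminus I$. A right ideal of a symmetric algebra is the right annihilator of its left annihilator, so there is $\theta \in C$ with $\theta I=0$ and $\theta\varphi \neq 0$. Put
\begin{equation*}
Z=(\theta \otimes 1)(Y)=\theta(U) \otimes S^{[k]}.
\end{equation*}
Then $\rad^t Z=(\theta \otimes 1)(\rad^t Y)$. Since $U$ is projective over $G_k$, we get $\Hom_{G_k}(U,\rad^t Z)=\theta I \otimes S^{[k]}=0$. But the $G_k$-socle of $Y$ is a sum of copies of $L(\kappa)$, so $U$ has a non-zero $G_k$-map to every non-zero submodule of $Y$. Hence $\rad^t Z=0$.

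On the other hand $\theta(U') \neq 0$, because $\theta\varphi \neq 0$. By the choice of $U'$, the module $\theta(U) \iso U/\ker\theta$ has a composition factor $L(\mu) \otimes L(\nu')^{[k]}$ with $\mu \in X_k$ and $\nu' \neq 0$. We have $\nu' \in \Sigma$ by Lemma \ref{lem:lift}(iii). The $G_k$-head of $\theta(U)$ is $L(\kappa)$, so this factor lies in $\rad_{G_k}\theta(U)$. Thus $\rad Z$ has the subquotient $L(\mu) \otimes (L(\nu') \otimes S)^{[k]}$, whose Loewy length is at least $t$. This contradicts $\rad^t Z=0$ and proves the claim.

Finally choose $\varphi,\psi \in J$ with $\varphi\psi \neq 0$. Both $\varphi \otimes 1$ and $\psi \otimes 1$ map $Y$ into $\rad^t Y$. Their composite is therefore a non-zero map into $\rad^{2t}Y$.
\end{proof}

We also need to pass over some digits other than $(q-1)\rho$ without loss.

\begin{lem}
\label{lem:carry}
Suppose $b \in X_k$ and $\langle b,\alpha^\vee\rangle=q-1$ for some simple root $\alpha$. Then
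\begin{equation*}
t(\St \otimes L(b)^{[k]} \otimes S^{[2k]}) \geq t(S)
\end{equation*}
for every simple $G$-module $S$.
\end{lem}

\begin{proof}
Let $\nu \in \Sigma$, and choose $\xi \in W\nu$ with $\langle \xi,\alpha^\vee\rangle>0$. By Lemma \ref{lem:lift}, $L(\nu) \otimes \St$ has the composition factor $L((q-1)\rho+\xi)=L(\mu) \otimes L(\nu')^{[k]}$, where $\mu \in X_k$, $\nu' \in \Sigma$ and $\langle \nu',\alpha^\vee\rangle>0$. In turn $L(\nu') \otimes L(b)$ has the composition factor $L(\nu'+b)=L(\mu') \otimes L(\nu'')^{[k]}$ with $\mu' \in X_k$. Here $\nu'' \in \Sigma$, because $\langle \nu'+b,\alpha^\vee\rangle \geq q$ and $|\nu'+b| \leq q(h-1)$. So $L(\nu) \otimes \St \otimes L(b)^{[k]} \otimes S^{[2k]}$ has the subquotient
\begin{equation*}
L(\mu+q\mu') \otimes (L(\nu'') \otimes S)^{[2k]},
\end{equation*}
whose Loewy length is at least $t(S)$.
\end{proof}

\section{Non-rigidity of tilting modules}
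\label{s:main}

\subsection{The result}

Fix a fundamental weight $\omega$ and put
\begin{equation*}
s=5k, \qquad Q=p^s=q^5, \qquad \gamma=q(\rho-\omega)+q^3\omega, \qquad \sigma=2q^4\rho-\gamma.
\end{equation*}
Then $\sigma \in X_s$, so we can regard $\sigma$ as a string of $s$ digits in base $p$.

\begin{thm}
\label{thm:main}
Let $G$ have rank at least $2$ and let $p$ be any prime. There is a constant $c$, depending only on $G$ and $p$, with the following property. Suppose that
\begin{equation*}
\lambda+\rho=\tau+p^j(\sigma+Q\sigma+\dotsb+Q^{a+1}\sigma)+p^jQ^{a+2}(\mu+\rho),
\end{equation*}
where $a \geq 1$, $j \geq 0$, $\tau \in X_j$ and $\mu \in X^+$. Then
\begin{equation*}
\df T(\lambda) \geq \frac{2^{a-1}-1}{a}-c.
\end{equation*}
In particular, once $a$ is large enough, $T(\lambda)$ is non-rigid for all $j$, $\tau$ and $\mu$.
\end{thm}

We prove this in the next two subsections and then deduce the statements about density.

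\subsection{One repeating factor}

We have $h-1 \leq |\gamma| \leq q^3(h-1)$, and so
\begin{equation}
\label{eq:size}
|\sigma|+h-1 \leq 2q^4(h-1)<Q/2.
\end{equation}
By Lemma \ref{lem:lift}, the module $U=T((Q-1)\rho+\sigma)$ has type $(s,\kappa)$, where
\begin{equation*}
\kappa=\kappa'+q^4(q-2)\rho, \qquad \kappa'=-w_0\gamma-\rho \in X_{4k}.
\end{equation*}
Put $\eta=(Q-1)\rho-\gamma \in X_s$. The weight $\sigma$ was chosen for the following three properties.

\begin{lem}
\label{lem:block}
\hfill
\begin{enumerate}[label=(\roman*)]
\item If $\nu \in X^+$ and $|\nu| \leq h-1$, then the composition factors of $L(\nu) \otimes L(\kappa)$ have $Q$-restricted highest weights.

\item The module $L(\eta)$ is a composition factor of $U$.

\item For every simple $G$-module $S$ we have $t(L(\eta) \otimes S^{[s]}) \geq 2t(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $|\nu+\kappa'| \leq |\gamma|<q^4$, the composition factors of $L(\nu) \otimes L(\kappa')$ have $q^4$-restricted highest weights. Tensoring with $L((q-2)\rho)^{[4k]}$ gives (i).

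For (ii), it suffices by Lemma \ref{lem:lift}(ii) to show that $[\hZ_s(\eta):\hL_s(\kappa)] \neq 0$. Decompose the character of $\hZ_{4k}((q^4-1)\rho-\gamma)$ into simple characters:
\begin{equation*}
e^{-\gamma}\ch \St_{4k}=\sum_{\mu \in X_{4k},\ \zeta \in X}d_{\mu,\zeta}\,\ch L(\mu)\,e^{q^4\zeta}, \qquad d_{\mu,\zeta} \geq 0.
\end{equation*}
The lowest weight on the left is $-\gamma-(q^4-1)\rho=w_0\kappa'-q^4\rho$, so $d_{\kappa',-\rho}=1$. Multiplying by $\ch \St^{[4k]}$, we obtain
\begin{equation*}
\ch \hZ_s(\eta)=\sum_{\mu,\zeta}d_{\mu,\zeta}\,\ch L(\mu)\,\ch \hZ_k((q-1)\rho+\zeta)^{[4k]}.
\end{equation*}
Every term is a non-negative combination of simple $G_sT$-characters. The term indexed by $(\kappa',-\rho)$ contains $\ch L(\kappa')\ch L((q-2)\rho)^{[4k]}=\ch \hL_s(\kappa)$.

The digits of $\eta$ in base $q$, starting with the lowest, are
\begin{equation*}
(q-1)\rho, \quad (q-2)\rho+\omega, \quad (q-1)\rho, \quad (q-1)\rho-\omega, \quad (q-1)\rho.
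\end{equation*}
The second has a coordinate equal to $q-1$, and so does the fourth because $n \geq 2$. Now (iii) follows from two applications of Lemma \ref{lem:carry} and one of Proposition \ref{prop:double}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For $0 \leq i \leq a+1$ put
\begin{equation*}
j_i=j+(i+1)s, \qquad \tau_i=\tau+p^j(\sigma+Q\sigma+\dotsb+Q^i\sigma) \in X_{j_i},
\end{equation*}
and define $\lambda_i \in X^+$ by $\lambda+\rho=\tau_i+p^{j_i}(\lambda_i+\rho)$. Let
\begin{equation*}
U_i=T((p^{j_i}-1)\rho+\tau_i), \qquad M_i=T(\lambda_i).
\end{equation*}
The top $s$ digits of $\tau_i$ form $\sigma$. So \eqref{eq:size} gives $|\tau_i| \leq p^{j_i-s}(h-1+|\sigma|)<p^{j_i}/2$, and Lemma \ref{lem:lift} applies to $U_i$. By \ref{f:donkin}, for $0 \leq i \leq a$ we have
\begin{equation*}
T(\lambda) \iso U_i \otimes M_i^{[j_i]}, \qquad M_i \iso U \otimes M_{i+1}^{[s]}.
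\end{equation*}

By Lemmas \ref{lem:lift}(iii) and \ref{lem:block}(i), the composition factors of $U_i \otimes L(\kappa)^{[j_i]}$ have $p^{j_i+s}$-restricted highest weights. Likewise those of $U \otimes L(\kappa)^{[s]}$ have $p^{2s}$-restricted highest weights. Put
\begin{equation*}
c=\ell(U \otimes L(\kappa)^{[s]})-1.
\end{equation*}
Let $0 \leq i<a$. A simple quotient of $M_{i+1}$ has the form $S=L(\kappa) \otimes S'^{[s]}$ by Lemma \ref{lem:type}(i), so $\ell(U \otimes S^{[s]})=c+1$ by Lemma \ref{lem:restricted}. Proposition \ref{prop:key}, applied to $U_i$, $U$ and $M_{i+1}$, now gives
\begin{equation*}
\df T(\lambda) \geq \ell(M_i)-\ell(M_{i+1})-c.
\end{equation*}
Summing over $i$, we obtain
\begin{equation}
\label{eq:sum}
a\df T(\lambda) \geq \ell(M_0)-\ell(M_a)-ac.
\end{equation}

Let $V=U \otimes U^{[s]} \otimes \dotsb \otimes U^{[(a-1)s]}$, so that $M_0 \iso V \otimes M_a^{[as]}$. By Lemma \ref{lem:type}(i) and (iii) there is a simple module $S_0$ with
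\begin{equation*}
\ell(M_0)-\ell(M_a) \geq \ell(V \otimes S_0^{[as]})-1.
\end{equation*}
Define simple modules $S_{i+1}=L(\eta) \otimes S_i^{[s]}$. In the first tensor factor of $V$ take the composition factor of highest weight, which is $L(\sigma-\rho) \otimes L(\rho)^{[s]}$. In each of the others take $L(\eta)$, using Lemma \ref{lem:block}(ii). This shows that $V \otimes S_0^{[as]}$ has the subquotient
\begin{equation*}
L(\sigma-\rho) \otimes (L(\rho) \otimes S_{a-1})^{[s]}.
\end{equation*}
As $\rho \in \Sigma$, its Loewy length is at least $t(S_{a-1})$, which is at least $2^{a-1}$ by Lemma \ref{lem:block}(iii). Substituting in \eqref{eq:sum} completes the proof. \qed

\subsection{Density}

The number of dominant weights with $|\lambda| \leq R$ grows like $R^n$.

\begin{cor}
\label{cor:density}
Let $G$ have rank $n \geq 2$, let $p$ be any prime, and let $d \geq 0$. There is $\varepsilon>0$ such that
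\begin{equation*}
\#\{\lambda \in X^+ \mid |\lambda| \leq R,\ \df T(\lambda) \leq d\}=O(R^{n-\varepsilon}).
\end{equation*}
In particular the weights $\lambda$ for which $T(\lambda)$ is rigid have density zero.
\end{cor}

\begin{proof}
Choose $a$ so that the bound in Theorem \ref{thm:main} exceeds $d$. Put $m=(a+2)s$ and $r=\lfloor\frac12\log_p R\rfloor$. Only $O(p^rR^{n-1})$ of the weights in question lie outside $(p^r-1)\rho+X^+$. Each of the others satisfies $\lambda+\rho=\tau+p^r(\mu+\rho)$ with $\tau \in X_r$ and $\mu \in X^+$, and there are $O((R/p^r)^n)$ possibilities for $\mu$. Among the digits of $\tau$ mark off $\lfloor r/m\rfloor$ disjoint strings of length $m$. If $\df T(\lambda) \leq d$, then none of these strings is $\sigma+Q\sigma+\dotsb+Q^{a+1}\sigma$. This leaves at most $p^{rn}(1-p^{-nm})^{\lfloor r/m\rfloor}$ possibilities for $\tau$.
\end{proof}

\begin{cor}
\hfill
\begin{enumerate}[label=(\roman*)]
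\item Fix $m \geq 3$ and any $p$. The proportion of indecomposable tilting modules for the Schur algebra $S(m,d)$ which are rigid tends to $0$ as $d \to \infty$.

\item Suppose $n \geq 2$ and $p \geq 3h-4$. The proportion of indecomposable projective $G_r$-modules which are rigid tends to $0$ as $r \to \infty$.
\end{enumerate}
\end{cor}

\begin{proof}
The number of modules in (i) grows like $d^{m-1}$. Restriction to $SL_m$ preserves their submodule lattices and sends them to distinct modules $T(\lambda)$ with $|\lambda| \leq d$. So Corollary \ref{cor:density} applies.

The $p^{rn}$ modules in (ii) are the restrictions of the $T(2(p^r-1)\rho+w_0\kappa)$ for $\kappa \in X_r$. A composition factor $L(\mu) \otimes L(\nu)^{[r]}$ of such a tilting module has $|\nu| \leq 2h-3$, so $|\nu+\rho| \leq p$. By \ref{f:st} and the linkage principle, its $G_r$-semisimple subquotients are semisimple over $G$. So its radical and socle series over $G_r$ are the same as over $G$, and Corollary \ref{cor:density} applies again.
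\end{proof}

\section{Rigid tilting modules}
\label{s:rigid}

\subsection{A product formula}

We call a module self-dual if it is isomorphic to its contravariant dual. Simple modules and tilting modules are self-dual, as are their twisted tensor products. The sufficiency in the next lemma is close to \cite[Lemma 4.6]{ak11}.

\begin{lem}
\label{lem:product}
Let $U$ and $M$ be non-zero self-dual $G$-modules. Suppose that $U$ has type $(s,\kappa)$ and is rigid over $G_s$, with $G_s$-radical layers $U_{(i)}$, and that $M$ is rigid. Then
\begin{equation*}
\ell(U \otimes M^{[s]}) \geq \ell_{G_s}(U)+\ell(M)-1.
\end{equation*}
Equality holds if and only if $U_{(i)} \otimes S^{[s]}$ is semisimple for all $i$ and all composition factors $S$ of $M$. In that case $U \otimes M^{[s]}$ is rigid, and
\begin{equation*}
\rad_m(U \otimes M^{[s]}) \iso \bigoplus_{i+j=m}U_{(i)} \otimes (\rad_j M)^{[s]}.
\end{equation*}
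\end{lem}

\begin{proof}
Put $Y=U \otimes M^{[s]}$ and $l=\ell_{G_s}(U)+\ell(M)-1$, and let
\begin{equation*}
F^m=\sum_{i+j=m}\rad^i_{G_s}U \otimes (\rad^j M)^{[s]}.
\end{equation*}
This filtration has $l$ non-zero layers, given by the direct sum in the statement. We have $F^m \leq \rad^m Y$ by Lemma \ref{lem:type}(ii), so $\ell(Y) \geq l$. If the layers are semisimple then $\ell(Y)=l$.

Conversely suppose that $\ell(Y)=l$. The dimensions of the radical layers of a rigid self-dual module form a palindromic sequence. So the same is true of the layers of $F^\bullet$, that is, $\dim F^m=\dim Y-\dim F^{l-m}$. As $Y$ is self-dual,
\begin{equation*}
\dim\soc^{l-m}Y=\dim Y-\dim\rad^{l-m}Y \leq \dim F^m.
\end{equation*}
Therefore the inclusions $F^m \leq \rad^m Y \leq \soc^{l-m}Y$ are equalities.
\end{proof}

\subsection{Rank one}

The following is presumably known to experts. We include it to show that the hypothesis on the rank in Theorem \ref{thm:main} is necessary.

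\begin{prop}
Every indecomposable tilting module for $SL_2(K)$ is rigid.
\end{prop}

\begin{proof}
Identify $X$ with $\mathbb{Z}$. For $0<b<p$ the module $T(p-1+b)$ has type $(1,p-1-b)$, and its radical modulo its socle is $L(b-1) \otimes L(1)^{[1]}$; see \cite[\S 1]{doty-henke}. For $m \geq 0$ put $B(b,m)=T(p-1+b) \otimes \St_m^{[1]}$. Over $G_{m+1}$ this has simple head and simple socle, and its radical modulo its socle is $L(b-1) \otimes (L(1) \otimes \St_m)^{[1]}$. For $m \geq 1$ we have $L(1) \otimes \St_m \iso B(1,m-1)$. By induction on $m$, each $B(b,m)$ is rigid over $G_{m+1}$.

Now we use induction on $\lambda$. If $\lambda<p-1$ then $T(\lambda)$ is simple. If $p$ divides $\lambda+1$ then $T(\lambda) \iso \St_1 \otimes T(\lambda')^{[1]}$ is rigid by \ref{f:st}. Otherwise $\lambda+1=b+p^{m+1}(\lambda'+1)$, where $0<b<p$ and $\lambda'+1$ is positive and prime to $p$, and
\begin{equation*}
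T(\lambda) \iso B(b,m) \otimes T(\lambda')^{[m+1]}.
\end{equation*}
The $G_{m+1}$-radical layers of $B(b,m)$ are sums of modules $L(\mu) \otimes V^{[m+1]}$ with $|V| \leq 1$. By linkage, each composition factor of $T(\lambda')$ is $L(b') \otimes S^{[1]}$ with $b' \leq p-2$. Each $V \otimes L(b')$ is semisimple with restricted highest weights, so Lemma \ref{lem:product} applies.
\end{proof}

\subsection{Large primes}

From now on suppose that $n \geq 2$, that $p \geq 3h$, and that Lusztig's character formula holds for the simple $G_1T$-modules. The last condition is satisfied for all sufficiently large $p$ \cite{ajs}. Let $N$ be the number of positive roots.

For $\kappa \in X_1$ the module $P(\kappa)=T(2(p-1)\rho+w_0\kappa)$ has type $(1,\kappa)$. Suppose $\kappa$ is regular, i.e.\ no $\langle \kappa+\rho,\alpha^\vee\rangle$ is divisible by $p$. Then Andersen and Kaneda \cite{ak89} showed that $P(\kappa)$ is rigid over $G_1$ of Loewy length $2N+1$, and determined its layers $P(\kappa)_{(i)}$.

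Every $\lambda \in (p^r-1)\rho+X^+$ can be written uniquely as
\begin{equation}
\label{eq:digits}
\lambda=2(p^r-1)\rho+w_0(\kappa_0+p\kappa_1+\dotsb+p^{r-1}\kappa_{r-1})+p^r\mu
\end{equation}
with $\kappa_i \in X_1$ and $\mu \in X^+$. By \ref{f:donkin},
\begin{equation*}
T(\lambda) \iso P(\kappa_0) \otimes P(\kappa_1)^{[1]} \otimes \dotsb \otimes P(\kappa_{r-1})^{[r-1]} \otimes T(\mu)^{[r]}.
\end{equation*}
The product of the first $j$ factors has weights of norm at most $2(p^j-1)(h-1)$. So each of its composition factors is $L(\mu') \otimes L(\nu)^{[j]}$ with $\mu' \in X_j$ and $|\nu| \leq 2h-3$.

\begin{defn}
A dominant weight $\kappa$ is small if $|\kappa| \leq p-3h+4$. It is deep if every $\langle \kappa+\rho,\alpha^\vee\rangle$ is at distance at least $2h-3$ from $p\mathbb{Z}$.
\end{defn}

Small weights and deep weights are regular. A dominant weight linked to a deep weight is deep.

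\begin{lem}
\label{lem:ss}
Let $V$ be a $G$-module with $|V| \leq 2h-3$.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa$ is small, then $V \otimes L(\kappa)$ is semisimple with restricted highest weights. Hence $V \otimes L(\kappa+p\kappa')$ is semisimple for all $\kappa' \in X^+$.

\item If $\kappa$ is deep, then $V \otimes L(\kappa)$ is semisimple.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), every composition factor $L(\xi)$ of $V \otimes L(\kappa)$ has $|\xi+\rho| \leq p$, so we can use the linkage principle.

In (ii), let $\zeta$ be the weight in the lowest alcove linked to $\kappa$. For each weight $\nu$ of $V$, the weight $\zeta+\nu$ lies in the closure of that alcove. In particular no two of these weights are linked. By Brauer's formula and \cite[II.7.11]{jantzen}, the summand of $V \otimes L(\kappa)$ in the linkage class of $\zeta+\nu$ has character $(\dim V_\nu)\ch T_\zeta^{\zeta+\nu}L(\kappa)$, where $T_\zeta^{\zeta+\nu}$ is the translation functor. This translate is simple or zero \cite[II.7.15]{jantzen}, and simple $G$-modules have no self-extensions.
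\end{proof}

\begin{lem}
\label{lem:nonss}
Let $\kappa$ be a small weight with a coordinate equal to $0$, and put $b=(p-2)\rho+w_0\kappa$. Then $L(\rho) \otimes L(b)$ is not semisimple over $G_1$.
\end{lem}

\begin{proof}
All coordinates of $b$ lie strictly between $0$ and $p$, and $\langle b,\alpha^\vee\rangle=p-2$ for some simple root $\alpha$. Let $\beta$ be a simple root adjacent to $\alpha$. The weight $\xi=b+\rho-\beta$ has multiplicity $2$ in $L(\rho) \otimes L(b)$ and at most $1$ in $L(b+\rho)$. So $L(\xi)$ is a composition factor of the tensor product. As $\langle \xi,\alpha^\vee\rangle \geq p$, we have $\xi=\xi_0+p\xi_1$ with $\xi_0 \in X_1$ and $\xi_1 \neq 0$. Hence $|\xi_0| \leq |b|+h-1-p$.

If the tensor product were semisimple over $G_1$, it would have $L(\xi_0)$ as a $G_1$-submodule. Since $L(\rho)^* \iso L(\rho)$, the module $L(b)$ would then be a $G_1$-quotient of $L(\rho) \otimes L(\xi_0)$. This would give $|b| \leq |\xi_0|+h-1 \leq |b|+2h-2-p$, which is false.
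\end{proof}

For $r=1$, part (i) of the next theorem is essentially \cite[Theorem 4.7]{ak11}.

\begin{thm}
\label{thm:large}
Let $\lambda$ be as in \eqref{eq:digits}.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\kappa_0$ is regular, $\kappa_1,\dotsc,\kappa_{r-1}$ are deep and $\mu$ is small. Then $T(\lambda)$ is rigid of Loewy length $2rN+1$, and
\begin{equation*}
\rad_m T(\lambda) \iso \bigoplus_{m_0+\dotsb+m_{r-1}=m}\ \bigotimes_{i=0}^{r-1}\bigl(P(\kappa_i)_{(m_i)}\bigr)^{[i]} \otimes L(\mu)^{[r]}.
\end{equation*}

\item Suppose that for some $j \leq r-3$ the weights $\kappa_j,\kappa_{j+1},\kappa_{j+2}$ are small and $\kappa_{j+1}$ has a coordinate equal to $0$. Then $T(\lambda)$ is not rigid.
\end{enumerate}
\end{thm}

\begin{proof}
Put $M_r=T(\mu)$ and $M_i=P(\kappa_i) \otimes M_{i+1}^{[1]}$ for $i<r$. Then $M_0=T(\lambda)$. For $i<r$ the module $M_i$ is indecomposable tilting, and its highest weight $\lambda_i$ satisfies $\lambda_i+\rho \equiv w_0(\kappa_i+\rho)$ modulo $pX$.

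In (i) we have $M_r=L(\mu)$, and for $0<i<r$ the composition factors of $M_i$ have deep highest weights. The result follows from Lemmas \ref{lem:ss} and \ref{lem:product} by descending induction on $i$.

For (ii), let $i$ be $j$ or $j+1$. A simple submodule or quotient $S$ of $M_{i+1}$ has the form $L(\kappa_{i+1}) \otimes S'^{[1]}$. By Lemmas \ref{lem:ss}(i) and \ref{lem:product}, $P(\kappa_i) \otimes S^{[1]}$ is rigid of Loewy length $2N+1$. Apply Proposition \ref{prop:key} to the product of the first $i$ factors of $T(\lambda)$, the module $P(\kappa_i)$ and the module $M_{i+1}$. Its hypothesis holds by Lemma \ref{lem:ss}(i), and it gives $\df T(\lambda) \geq \ell(M_i)-\ell(M_{i+1})-2N$. Adding the two inequalities,
\begin{equation}
\label{eq:two}
2\df T(\lambda) \geq \ell(M_j)-\ell(M_{j+2})-4N.
\end{equation}
By Lemma \ref{lem:type} there is a simple submodule $S$ of $M_{j+2}$ such that, with $Y=P(\kappa_{j+1}) \otimes S^{[1]}$,
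\begin{equation*}
\ell(M_j)-\ell(M_{j+2}) \geq \ell(P(\kappa_j) \otimes Y^{[1]})-1.
\end{equation*}
We have just seen that $Y$ is rigid of Loewy length $2N+1$. Its composition factor $S''$ of highest weight restricts to $G_1$ as a sum of copies of $L((p-2)\rho+w_0\kappa_{j+1})$. So $L(\rho) \otimes S''$ is not semisimple, by Lemma \ref{lem:nonss}. But some layer of $P(\kappa_j)$ has the composition factor $L((p-2)\rho+w_0\kappa_j) \otimes L(\rho)^{[1]}$. Lemma \ref{lem:product} therefore gives $\ell(P(\kappa_j) \otimes Y^{[1]})>4N+1$, and the right-hand side of \eqref{eq:two} is positive.
\end{proof}

Let $A_r=\{\lambda \in X^+ \mid |\lambda+\rho|<p^r\}$ be the set of weights in the lowest $p^r$-alcove. Let $f(p,r)$ be the proportion of $\lambda \in A_r$ for which $T(\lambda)$ is rigid.

\begin{cor}
\label{cor:threshold}
Let $G$ have rank at least $2$. There are positive constants $c_1,c_2,p_0$, depending only on the root system, such that
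\begin{equation*}
e^{-c_1r/p} \leq f(p,r) \leq c_1e^{-c_2r/p}
\end{equation*}
for all primes $p \geq p_0$ and all $r \geq 1$. In particular, as $p \to \infty$, we have $f(p,r) \to 1$ if $r/p \to 0$ and $f(p,r) \to 0$ if $r/p \to \infty$.
\end{cor}

\begin{proof}
All implied constants below depend only on the root system. Let $B$ be the number of $\xi \in X^+$ with $|\xi|<p$. Then $B$ has order $p^n$, the size of $A_r$ has order $p^{rn}$, and $\#A_r \leq p^{(r-1)n}B$. There are $(1-O(1/p))B$ small weights and $(1-O(1/p))p^n$ deep weights in $X_1$.

Consider the weights \eqref{eq:digits} with $r-1$ in place of $r$, all $\kappa_i$ deep and $\mu$ small. They satisfy $|\lambda+\rho|<p^{r-1}(h-1+|\mu+\rho|) \leq p^r$, so they lie in $A_r$. Their tilting modules are rigid by Theorem \ref{thm:large}(i). Hence $f(p,r) \geq (1-O(1/p))^r$, which gives the lower bound.

For the upper bound put $m=\lfloor r/2\rfloor$. A proportion $O(p^{-r/2})$ of $A_r$ lies outside $(p^m-1)\rho+X^+$. Write the remaining weights as in \eqref{eq:digits} with $m$ in place of $r$. Then $\mu \in A_{r-m}$, so there are $O(p^{(r-m)n})$ possibilities for $\mu$. The number of small weights with a zero coordinate has order $p^{n-1}$. So for some constant $c>0$, a proportion at least $c/p$ of all triples in $X_1^3$ satisfy the hypothesis of Theorem \ref{thm:large}(ii). If $T(\lambda)$ is rigid, then none of $\lfloor m/3\rfloor$ disjoint consecutive triples of digits does so. Therefore
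\begin{equation*}
f(p,r)=O\bigl((1-c/p)^{\lfloor m/3\rfloor}+p^{-r/2}\bigr). \qedhere
\end{equation*}
\end{proof}

\end{document}
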